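\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}} \newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}} \newcommand{\C}{\mathbb{C}}
\newcommand{\ls}{\lesssim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A Coulomb norm for the cubic NLS in $4d$]{A Coulomb norm for the
  energy critical Schr\"odinger equation on $\R^m\times\T^{4-m}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q55}
\keywords{Cubic NLS, global well-posedness, Strichartz estimate, Coulomb norm}

\begin{abstract}
  Herr, Tataru and Tzvetkov proved that an $L^4$ Strichartz estimate for
  frequency strips implies small data global well-posedness of the cubic
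  Schr\"odinger equation in $H^1(\R^m\times\T^{4-m})$, and that this
  estimate holds for $m\geq2$. We give short, self-contained proofs of
  both results. The strip estimate implies that $|e^{it\Delta}f|^2$ lies
  in $L^2_tH^{-1}_x$ for every $f\in L^2$. With this bound the usual
  Euclidean iteration applies, and no atomic or Fourier restriction
  spaces are needed. For $m\geq 2$ we obtain the strip estimate globally
  in time and with the optimal exponent.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{sect:intro}

Let $M=\R^m\times\T^n$, where $m+n=4$ and $\T=\R/2\pi\Z$. The cubic
nonlinear Schr\"odinger equation
\begin{equation}\label{eq:nls}
  (i\partial_t+\Delta)u=\pm|u|^2u,\qquad u(0)=u_0,
\end{equation}
formally conserves the $L^2$ norm and the energy
\[
E(u)=\int_M\frac12|\nabla u|^2\pm\frac14|u|^4\,dx .
\]
In four dimensions the scaling of the equation leaves $E$ unchanged, so
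$H^1(M)$ is the critical space for the data.

On $\R^4$ the problem is solved by a contraction argument for $u$ and
$\nabla u$ in $L^4_tL^{8/3}_x$, see \cite{CW}. This rests on the estimate
\begin{equation}\label{eq:euclid}
  \|e^{it\Delta}f\|_{L^4_tL^{8/3}_x}\ls\|f\|_{L^2}.
\end{equation}
In periodic settings one works instead, following Bourgain \cite{B93},
with frequency localized estimates which lose derivatives. The difficulty
at critical regularity is to sum the frequency pieces without further
loss. Herr, Tataru and Tzvetkov \cite{HTT3,HTT4} overcame it by using a
gain for thin frequency sets. For $1\leq\mu\leq\lambda$ let
$\mathcal R(\mu,\lambda)$ be the family of strips
\begin{equation}\label{eq:R}
  R=\{\xi\in\R^m\times\Z^n:\ \xi-\xi_0\in[-\lambda,\lambda]^4,\
  |a\cdot\xi-c|\leq\mu\},
\end{equation}
with $\xi_0,a\in\R^4$, $|a|=1$ and $c\in\R$. The estimate in question is
\begin{equation}\label{eq:strip}
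  \|e^{it\Delta}P_Rf\|_{L^4([0,1]\times M)}\ls
  \lambda^{\frac12}\Big(\frac\mu\lambda\Big)^\delta\|P_Rf\|_{L^2},
  \qquad R\in\mathcal R(\mu,\lambda).
\end{equation}
Our aim is a simpler proof of the two theorems of \cite{HTT4}. The first
is conditional. In its statement, $X(I)\subset C(I;H^1)$ is the space
of Definition~\ref{def:X}.

\begin{theorem}\label{thm1}
  Let $0\leq m\leq4$, and suppose that for some $\delta>0$ the bound
  \eqref{eq:strip} holds uniformly in $1\leq\mu\leq\lambda$. Then there
  is $\varepsilon>0$ with the following property. If $s\geq1$,
  $u_0\in H^s(M)$ and $\|u_0\|_{H^1}\leq\varepsilon$, then \eqref{eq:nls}
  has a unique mild solution which lies in $X(I)$ for all compact
  intervals $I\subset\R$. It belongs to $C(\R;H^s)$, and the map
  $u_0\mapsto u\in C(I;H^s)$ is Lipschitz on $H^s$-bounded sets of such
  data.

  For data of any size the same holds locally in time, on an interval
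  which can be kept fixed in an $H^1$ neighborhood of $u_0$.
\end{theorem}

The proof in \cite{HTT4} takes place in frequency localized versions
$X^s$, $Y^s$ of the spaces $U^2$, $V^2$. It uses the duality and
interpolation theory of \cite{HHK}, a dyadic bilinear estimate, and a
summation over four frequencies. Killip and Vi\c{s}an \cite{KV} gave a
simpler argument on tori, which is the simplest we know of. It still
uses $X^s$ and $Y^s$, and it needs Strichartz estimates below the
exponent $4$, which they derive from decoupling \cite{BD}. Kwak and Kwon
\cite{KK} treat non-algebraic nonlinearities with a different space and
a bilinear estimate involving Besov regularity in time.

We show instead that \eqref{eq:euclid} has a substitute on $M$ which
loses no derivatives. One replaces $L^{8/3}$ by the \emph{Coulomb norm}
$\|v\|_B=\||v|^2\|_{H^{-1}}^{1/2}$. The proof then rests on two
inequalities,
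\begin{align}
  \|e^{it\Delta}f\|_{L^4([0,1];B)}&\ls\|f\|_{L^2},\label{eq:key}\\
  \|vw\|_{L^2(M)}&\leq2\|v\|_B\|(w,\nabla w)\|_B.\label{eq:product}
\end{align}
The first follows from \eqref{eq:strip}. The second holds at a fixed time
and has a proof of a few lines. The nonlinear estimate then reduces to
the Leibniz rule and Cauchy--Schwarz, and the $H^1$ iteration involves no
frequency decomposition at all. Apart from \eqref{eq:strip} we use only
Plancherel's theorem and basic facts about Sobolev spaces.

The ingredients have the following antecedents. On $\R^4$,
\eqref{eq:key} is a case of the inequality of Ozawa and Tsutsumi
\cite{OT}; see \cite{BBJP} for a proof which, like ours, ends by pairing
opposite vertices of rectangles in frequency space. Cutting cubes into
strips across the direction of separation is an idea of
\cite{HTT3,HTT4}, which we use once, for free solutions. Coulomb norms
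come from variational problems \cite{L,MMV}, and \eqref{eq:product} is a
relative of Lions' inequality
$\|w\|_{L^3}^3\leq\|\nabla w\|_{L^2}\||w|^2\|_{\dot H^{-1}}$.
Lemma~\ref{lem:ck} is the argument of Christ and Kiselev \cite{CK}. To
our knowledge, \eqref{eq:key} in the periodic setting and its use as an
iteration norm are new.

The second theorem supplies the hypothesis when there are at least two
Euclidean directions.

\begin{theorem}\label{thm2}
  Let $n\leq2$. Then \eqref{eq:strip} holds with $\delta=\frac14$,
  uniformly in $1\leq\mu\leq\lambda$, and with $\R$ in place of $[0,1]$.
\end{theorem}

The proof in \cite{HTT4} distinguishes several cases and gives
$\delta=\frac14$ for $n=1$ and $\delta=\frac1{12}$ for $n=2$. We keep its
standard reduction to a measure estimate (compare \cite{TT}), and then
treat all cases by one comparison with $\R^4$. The comparison is the
lattice point principle of Davenport \cite{D}; a related device is used
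on $\R^2\times\T$ in \cite{DWWZ}. The exponent $\frac14$ is optimal, as
one sees from $\hat f=\mathbf 1_R$ with $\xi_0=0$, $c=0$, $a=e_1$, by
looking near $(t,x)=(0,0)$.

Both proofs apply to rectangular tori with arbitrary periods. We do not
prove \eqref{eq:strip} for $m=0,1$. In those cases it is now known: it
follows by interpolating the scale invariant $L^q$ estimates with $q<4$
of \cite{KV} and \cite{IP} with Bernstein's inequality.

We finish by fixing notation. We equip $\widehat M=\R^m\times\Z^n$ with
the product of Lebesgue and counting measure, and take the Fourier
transform to be unitary. For $A\subset\widehat M$, $P_A$ is the
multiplier with symbol $\mathbf 1_A$. We write $Du=(u,\nabla u)$, so that
$\|u\|_{H^1}=\|Du\|_{L^2}$. Sums over $\lambda$ run over $1,2,4,\dots$.

Frequencies with $\xi_1+\xi_3=\xi_2+\xi_4$ are parametrized by
\[
(\xi_1,\xi_2,\xi_3,\xi_4)=(\xi,\ \xi+k,\ \xi+k+l,\ \xi+l),\qquad
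d\Sigma=d\xi\,dk\,dl .
\]
Then $|\xi_1|^2-|\xi_2|^2+|\xi_3|^2-|\xi_4|^2=2k\cdot l$. Put
$\chi(t)=(\sin t/t)^2$ and $\varphi_T(\sigma)=T(1-T|\sigma|)_+$, so that
$\int\chi(t/T)e^{2it\sigma}dt=\pi\varphi_T(\sigma)$. If
$u_j=e^{it\Delta}f_j$ and the $\hat f_j$ are bounded with compact
support, then for a constant $c_0>0$
\begin{multline}\label{eq:quad}
  \int_{\R\times M}\chi(t/T)\,u_1\bar u_2u_3\bar u_4\,dx\,dt\\
  =c_0\int\varphi_T(k\cdot l)\,\hat f_1(\xi_1)\overline{\hat f_2(\xi_2)}
  \hat f_3(\xi_3)\overline{\hat f_4(\xi_4)}\,d\Sigma .
\end{multline}

\section{The Coulomb norm and proof of Theorem~\ref{thm1}}\label{sect:coulomb}

It is convenient to define the norm by duality.

\begin{definition}\label{def:B}
  For a measurable scalar or vector valued function $v$ on $M$, let
  \[
  \|v\|_B^2=\sup\Big\{\int_M|v|^2|h|\,dx:\ \|h\|_{H^1}\leq1\Big\}
  \in[0,\infty].
  \]
\end{definition}

As a supremum of weighted $L^2$ norms, $\|\cdot\|_B$ satisfies the
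triangle inequality and is monotone in $|v|$. It is translation
invariant, and by Fatou's lemma it is lower semicontinuous on $L^2$.
Since $\||h|\|_{H^1}\leq\|h\|_{H^1}$, we have
$\|v\|_B^2\leq\||v|^2\|_{H^{-1}}$ for $v\in L^4$.

\begin{definition}\label{def:X}
  For a compact interval $I$ let $X(I)$ be the space of $u\in C(I;H^1)$
  for which
  \[
  \|u\|_{Z(I)}=\Big(\int_I\|Du(t)\|_B^4\,dt\Big)^{\frac14}
  \]
  is finite, with the norm
  $\|u\|_{X(I)}=\|u\|_{L^\infty(I;H^1)}+\|u\|_{Z(I)}$.
\end{definition}

Lower semicontinuity shows that the integrand is measurable and, with
Fatou's lemma, that $X(I)$ is complete. We start with the product
inequality.

\begin{lemma}\label{lem:product}
  If $w\in H^1(M)$ and $\|v\|_B$, $\|Dw\|_B$ are finite, then
  \[
  \|vw\|_{L^2}\leq2\|v\|_B\|Dw\|_B.
  \]
\end{lemma}

\begin{proof}
  Replacing $w$ by $\min(|w|,j)$ does not increase $|Dw|$. By monotone
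  convergence we may therefore assume that $w$ is bounded and
  nonnegative. Then $A=\|w\,Dw\|_{L^2}$ is finite and
  $\|w^2\|_{H^1}\leq2A$. Taking $h=w^2$ in Definition~\ref{def:B} gives
  \[
  \|vw\|_{L^2}^2\leq2A\|v\|_B^2
  \]
  for every $v$. The choice $v=Dw$ yields $A\leq2\|Dw\|_B^2$, and the
  claim follows.
\end{proof}

From here to the end of the section we assume \eqref{eq:strip}. It
enters only through the next result.

\begin{prop}\label{prop:key}
  For all $f\in L^2(M)$ we have
  $\|e^{it\Delta}f\|_{L^4([0,1];B)}\ls\|f\|_{L^2}$.
\end{prop}

\begin{proof}
  By lower semicontinuity we may assume that $\hat f$ is bounded with
  compact support. Let $u=e^{it\Delta}f$ and consider the positive measure
  \[
  d\nu=\varphi_1(k\cdot l)\prod_{j=1}^4|\hat f(\xi_j)|\,d\Sigma .
  \]
  It lives on the set $|k\cdot l|<1$, that is, on quadruples which nearly
  form a rectangle. Expanding as in \eqref{eq:quad}, with $k$ the
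  frequency of $|u|^2$, we find
  \begin{equation}\label{eq:expand}
    \int_0^1\|u\|_B^4\,dt\ls\int_\R\chi(t)\,\||u|^2\|_{H^{-1}}^2\,dt
    \ls\int\frac{d\nu}{1+|k|^2}.
  \end{equation}
  To estimate the right side we may suppose $\hat f\geq0$. Write
  $f_A=\|P_Af\|_{L^2}$. Since $\sum_{j\in\Z}\sup_{[j,j+1]}\chi<\infty$,
  the bound \eqref{eq:strip} also holds on $\R\times M$ with the measure
  $\chi(t)\,dx\,dt$. So \eqref{eq:quad} and H\"older's inequality give
  \begin{equation}\label{eq:holder}
    \nu(A_1\times A_2\times A_3\times A_4)\ls
    \lambda^2\Big(\frac\mu\lambda\Big)^{2\delta}f_{A_1}f_{A_2}f_{A_3}f_{A_4}
  \end{equation}
  whenever $A_1,A_2$ lie in strips from $\mathcal R(\mu,\lambda)$ and
  $A_3,A_4$ lie in cubes of side $\lambda$.

  Fix a dyadic $\lambda$ and let
  $E_\lambda=\{10\lambda\leq|k|<20\lambda,\ |k\cdot l|<1\}$. Partition
  $\R^4$ into cubes of side $\lambda$, and consider the products
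  $\mathbf Q=Q_1\times Q_2\times Q_3\times Q_4$ of cubes which meet
  $E_\lambda$. As $\xi_2=\xi_1+k$ and $\xi_4=\xi_3-k$, each pair
  $(Q_1,Q_3)$ occurs in $O(1)$ such products, and so does each pair
  $(Q_2,Q_4)$.

  Choose a quadruple $(\xi_j^*)$ in $E_\lambda\cap\mathbf Q$, and write
  $\xi_3^*-\xi_1^*=ra$ with $r>0$ and $|a|=1$. The squared lengths
  $|k|^2+|l|^2\pm2k\cdot l$ of its two diagonals exceed $81\lambda^2$ and
  differ by at most $4$. The cubes have diameter $2\lambda$, hence
  \begin{equation}\label{eq:sep}
    \lambda\leq|\xi-\eta|\leq2r\quad\text{for all }
    (\xi,\eta)\in(Q_1\times Q_3)\cup(Q_2\times Q_4).
  \end{equation}
  For every quadruple in $E_\lambda\cap\mathbf Q$ we have
  $|k+l-ra|\leq4\lambda$, and therefore
  \[
  r|a\cdot k|\leq|k\cdot(k+l)|+4\lambda|k|\ls\lambda^2 .
  \]
  Set $\mu=\max(\lambda^2/r,1)\leq\lambda$, and cut $Q_1$ and $Q_2$ into
  the pieces
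  $Q^{i}=\{\xi\in Q: i\mu\leq a\cdot\xi<(i+1)\mu\}$, $i\in\Z$. The last
  inequality shows that $\xi_1\in Q_1^i$ and $\xi_2\in Q_2^j$ force
  $|i-j|\ls1$. By \eqref{eq:holder} and Cauchy--Schwarz,
  \begin{align*}
    \lambda^{-2}\nu(E_\lambda\cap\mathbf Q)
    &\ls\Big(\frac\mu\lambda\Big)^{2\delta}\sum_{|i-j|\ls1}
    f_{Q_1^i}f_{Q_2^j}f_{Q_3}f_{Q_4}\\
    &\ls\Big(\frac\lambda r+\frac1\lambda\Big)^{2\delta}
    \big(f_{Q_1}^2f_{Q_3}^2+f_{Q_2}^2f_{Q_4}^2\big).
  \end{align*}
  We sum over $\mathbf Q$ using \eqref{eq:sep}, and then over $\lambda$:
  \[
  \sum_\lambda\frac{\nu(E_\lambda)}{\lambda^2}\ls
  \iint\sum_{\lambda\leq|\xi-\eta|}
  \Big(\frac\lambda{|\xi-\eta|}+\frac1\lambda\Big)^{2\delta}
  \hat f(\xi)^2\hat f(\eta)^2\,d\xi\,d\eta\ls\|f\|_{L^2}^4 .
  \]
  The region $|k|<10$ needs no strips. Unit cubes and \eqref{eq:holder}
  with $\mu=\lambda=1$ give, in the same way,
  $\nu\{|k|<10\}\ls\sum_{Q,Q'}f_Q^2f_{Q'}^2=\|f\|_{L^2}^4$. Together with
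  \eqref{eq:expand} this proves the proposition.
\end{proof}

Let $I=[t_0,t_1]$ have length at most $1$. Applying
Proposition~\ref{prop:key} to the components of $Df$, we get
\begin{equation}\label{eq:linear}
  \|e^{i(t-t_0)\Delta}f\|_{X(I)}\ls\|f\|_{H^1}.
\end{equation}
Next we treat the Duhamel integral
\[
\mathcal IG(t)=\int_{t_0}^te^{i(t-\tau)\Delta}G(\tau)\,d\tau .
\]

\begin{lemma}\label{lem:ck}
  Let $G\in C(I;H^{-2})$ and $0\leq g\in L^{4/3}(I)$. Suppose that, for
  almost every $t$, $|\langle G(t),v\rangle|\leq g(t)\|v\|_B$ for all
  $v\in H^3$. Then $\mathcal IG\in C(I;L^2)$ and
  \[
  \|\mathcal IG\|_{L^\infty(I;L^2)}+\|\mathcal IG\|_{L^4(I;B)}
  \ls\|g\|_{L^{4/3}(I)}.
  \]
\end{lemma}

\begin{proof}
  Normalize $\int_Ig^{4/3}=1$ and put
  $\Phi(t)=e^{-it\Delta}\mathcal IG(t)$. For $t<t'$ and $f\in H^3$,
  Proposition~\ref{prop:key} gives
  \[
  |\langle\Phi(t')-\Phi(t),f\rangle|\leq
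  \int_t^{t'}g(\tau)\|e^{i\tau\Delta}f\|_B\,d\tau
  \ls\Big(\int_t^{t'}g^{4/3}\Big)^{\frac34}\|f\|_{L^2}.
  \]
  Thus $\Phi\in C(I;L^2)$ and $\|\Phi(t)\|_{L^2}\ls1$.

  By repeated bisection, divide $I$ into $2^j$ intervals on each of which
  $g^{4/3}$ has integral $2^{-j}$. On each of them let $\Phi_j$ be the
  value of $\Phi$ at the left endpoint. Then $\Phi_0=0$ and
  $\Phi_j\to\Phi$ uniformly in $L^2$. The difference $\Phi_j-\Phi_{j-1}$
  is constant on each of the $2^j$ intervals, with $L^2$ norm
  $O(2^{-3j/4})$. By Proposition~\ref{prop:key} again,
  \[
  \|e^{it\Delta}(\Phi_j-\Phi_{j-1})\|_{L^4(I;B)}
  \ls(2^j2^{-3j})^{\frac14}=2^{-\frac j2}.
  \]
  Sum over $j$ and use lower semicontinuity.
\end{proof}

We come to the estimate for the nonlinearity. Write
$\mathcal N(u_1,u_2,u_3)=\mathcal I(u_1\bar u_2u_3)$.

\begin{prop}\label{prop:tri}
  If $u_1,u_2,u_3\in X(I)$, then $\mathcal N(u_1,u_2,u_3)\in X(I)$ and
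  \[
  \|\mathcal N(u_1,u_2,u_3)\|_{X(I)}\ls
  \|u_1\|_{Z(I)}\|u_2\|_{Z(I)}\|u_3\|_{Z(I)}.
  \]
\end{prop}

\begin{proof}
  Let $F=u_1\bar u_2u_3$. Since $H^1\subset L^4$, we have
  $F\in C(I;H^{-1})$, so $DF\in C(I;H^{-2})$. By the Leibniz rule
  $DF(t)\in L^1$, and $|DF|$ is at most $|Du_1||u_2||u_3|$ plus the two
  permuted terms. For $v\in H^3\subset L^\infty$ and almost every $t$,
  Lemma~\ref{lem:product} gives
  \[
  \int_M|v||Du_1||u_2||u_3|\,dx\leq\|vu_2\|_{L^2}\|u_3\,Du_1\|_{L^2}
  \leq4\|v\|_B\prod_{j=1}^3\|Du_j\|_B,
  \]
  and likewise for the other two terms. Now apply Lemma~\ref{lem:ck} to
  the components of $DF$, with $g(t)=12\prod_j\|Du_j(t)\|_B$, and use
  H\"older's inequality in $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
  By the symmetry $u\mapsto\bar u(-t)$ it is enough to work forward in
  time. On $I=[t_0,t_1]$, $|I|\leq1$, we seek $u\in X(I)$ with
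  \begin{equation}\label{eq:fixed}
    u=e^{i(t-t_0)\Delta}f\mp i\,\mathcal N(u,u,u).
  \end{equation}

  \emph{Local theory in $H^1$.} By Proposition~\ref{prop:tri} there is
  $\kappa>0$ such that, if
  \begin{equation}\label{eq:small}
    \|e^{i(t-t_0)\Delta}f\|_{Z(I)}<\kappa,
  \end{equation}
  the right side of \eqref{eq:fixed} is a contraction on the closed set
  $\{u\in X(I):\|u\|_{Z(I)}\leq2\kappa\}$. By \eqref{eq:linear}, the
  condition \eqref{eq:small} is open in $f\in H^1$. It holds with $|I|=1$
  if $\|f\|_{H^1}$ is small, and for any $f\in H^1$ if $I$ is short
  enough.

  If $u,v\in X(I)$ are solutions, then
  \[
  \|u-v\|_X\ls\|u(t_0)-v(t_0)\|_{H^1}+(\|u\|_Z+\|v\|_Z)^2\|u-v\|_X .
  \]
  Any compact interval can be split into pieces on which the $Z$ norms of
  $u$ and $v$ are small, and the number of pieces is controlled by its
  length and by these norms. This gives uniqueness in $X$ and Lipschitz
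  dependence in $H^1$.

  \emph{Higher regularity.} Let $s>1$. Let $P_{\leq\lambda}$ have symbol
  $\psi(\xi/\lambda)$, where $0\leq\psi\leq1$ is smooth, equals $1$ for
  $|\xi|\leq1$ and vanishes for $|\xi|\geq2$. Put
  $P_{>\lambda}=1-P_{\leq\lambda}$. These operators are superpositions of
  translations with bounded total mass, so they are uniformly bounded in
  the $X$ and $Z$ norms. For a large dyadic $L$ define
  \[
  \|u\|_{s,L}=\|u\|_X+\Big(\sum_{\lambda\leq L}\lambda^{2(s-1)}
  \|P_{>\lambda}u\|_X^2\Big)^{\frac12},
  \]
  which is finite on $X$. The same expression with $H^1$ in place of $X$
  and $L=\infty$ is equivalent to the $H^s$ norm.

  For $\lambda\geq8$, the operator $P_{>\lambda}$ annihilates
  $\mathcal N(P_{\leq\lambda/8}u_1,P_{\leq\lambda/8}u_2,P_{\leq\lambda/8}u_3)$.
  So Proposition~\ref{prop:tri} bounds
  $\|P_{>\lambda}\mathcal N(u_1,u_2,u_3)\|_X$ by a multiple of
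  $\sum_j\|P_{>\lambda/8}u_j\|_X\prod_{i\neq j}\|u_i\|_Z$. Hence,
  uniformly in $L$,
  \[
  \|\mathcal N(u_1,u_2,u_3)\|_{s,L}\ls_s
  \sum_{j=1}^3\|u_j\|_{s,L}\prod_{i\neq j}\|u_i\|_Z .
  \]
  Let $u,v$ be solutions with $H^s$ data whose $Z(I)$ norms are small in
  terms of $s$. Using this bound and \eqref{eq:linear} in
  \eqref{eq:fixed}, and absorbing the small terms, we obtain
  \begin{align*}
    \|u\|_{s,L}&\ls_s\|u(t_0)\|_{H^s},\\
    \|u-v\|_{s,L}&\ls_s\|u(t_0)-v(t_0)\|_{H^s}
    +(\|u\|_{s,L}+\|v\|_{s,L})\|u-v\|_X .
  \end{align*}
  Let $L\to\infty$. The first bound gives $u\in C(I;H^s)$ by dominated
  convergence, and the second gives Lipschitz dependence on bounded sets
  of $H^s$. Splitting the time interval as before removes the smallness
  assumption on the $Z$ norms.

  \emph{Global existence.} A solution with data in $H^3$ lies in
  $C(I;H^3)\cap C^1(I;H^1)$, so differentiation shows that it conserves
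  \[
  H(u)=E(u)+\tfrac12\|u\|_{L^2}^2=\tfrac12\|u\|_{H^1}^2\pm\tfrac14\|u\|_{L^4}^4 .
  \]
  By approximation, so does every solution with data satisfying
  \eqref{eq:small}. Choose $\varepsilon$ so small that
  $\|f\|_{H^1}\leq3\varepsilon$ implies both \eqref{eq:small} with
  $|I|=1$ and
  \[
  \tfrac14\|f\|_{H^1}^2\leq H(f)\leq\|f\|_{H^1}^2 .
  \]
  If $\|u_0\|_{H^1}\leq\varepsilon$, conservation of $H$ and continuity
  in time give $\|u(t)\|_{H^1}\leq2\varepsilon$. The construction can
  therefore be repeated on successive unit intervals, with
  $\|u\|_Z\leq2\kappa$ on each. The preceding two steps give the
  remaining assertions.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}\label{sect:strip}

Throughout this section $m\geq2$. We first estimate how much of a sphere
can lie in a strip.

\begin{lemma}\label{lem:sphere}
  Let $R\in\mathcal R(\mu,\lambda)$ be given by \eqref{eq:R}, and let
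  $z\in\xi_0+[-\lambda,\lambda]^4$. For every measurable $\varphi\geq0$,
  \[
  \int_R\varphi(|\eta-z|^2)\,d\eta\ls
  \lambda\mu\int_0^\infty\varphi(\sigma)\,d\sigma .
  \]
\end{lemma}

\begin{proof}
  Use polar coordinates in the first two variables, which are continuous:
  \[
  \eta-z=\omega(\theta,y):=
  \big(\sqrt{r^2-|y|^2}\cos\theta,\ \sqrt{r^2-|y|^2}\sin\theta,\ y\big).
  \]
  Here $r=|\eta-z|\leq4\lambda$ on $R$, and $y$ ranges over a translate
  $\Gamma\subset\R^2$ of $\R^{m-2}\times\Z^n$. We have
  $d\eta=\frac12\,d(r^2)\,d\theta\,dy$, where $dy$ is the natural measure
  $|\cdot|_\Gamma$ on $\Gamma$. With $c'=c-a\cdot z$ and
  \[
  Y_\theta=\{y\in\R^2:\ |y|\leq r,\ |a\cdot\omega(\theta,y)-c'|\leq\mu\},
  \]
  it suffices to show that
  $\int_0^{2\pi}|Y_\theta\cap\Gamma|_\Gamma\,d\theta\ls\lambda\mu$ for
  each $r\leq4\lambda$.

  The function $y\mapsto a\cdot\omega(\theta,y)$ is convex or concave on
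  the disc $|y|\leq r$. Hence every line meets $Y_\theta$ in at most two
  intervals, and the number of points of a translate of $\Z$ in them
  exceeds their total length by at most $2$. Replacing sums by integrals,
  one coordinate at a time, we get
  \[
  |Y_\theta\cap\Gamma|_\Gamma\leq\operatorname{area}(Y_\theta)+4(2r+1).
  \]
  When $dy$ is Lebesgue measure, $r\,d\theta\,dy$ is the surface measure
  of the sphere of radius $r$ in $\R^4$. By rotation invariance,
  $\int_0^{2\pi}\operatorname{area}(Y_\theta)\,d\theta$ is therefore
  unchanged if we replace $a$ by $e_4$ and keep $c'$. For $a=e_4$ the set
  $Y_\theta$ lies in a rectangle with sides $2r$ and $2\mu$. Altogether
  \[
  \int_0^{2\pi}|Y_\theta\cap\Gamma|_\Gamma\,d\theta\ls r\mu+r+1\ls\lambda\mu .
  \qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
  By density we may assume that $\hat f$ is bounded and supported in $R$.
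  Let $u=e^{it\Delta}f$. In \eqref{eq:quad} we use
  \[
  2\prod_{j=1}^4|\hat f(\xi_j)|\leq|\hat f(\xi_1)\hat f(\xi_3)|^2
  +|\hat f(\xi_2)\hat f(\xi_4)|^2
  \]
  on the set where all $\xi_j\in R$. The two terms contribute equally, by
  the symmetry $\xi_1\leftrightarrow\xi_2$, $\xi_3\leftrightarrow\xi_4$.
  For fixed $\xi_1,\xi_3\in R$ with midpoint $z$,
  \[
  k\cdot l=(\xi_2-\xi_1)\cdot(\xi_3-\xi_2)=|\xi_1-z|^2-|\xi_2-z|^2 .
  \]
  Since $\int\varphi_T=1$, Lemma~\ref{lem:sphere} gives
  $\int_R\varphi_T(k\cdot l)\,d\xi_2\ls\lambda\mu$. Integrating in
  $\xi_1$ and $\xi_3$, we conclude that
  \[
  \int_{\R\times M}\chi(t/T)|u|^4\,dx\,dt\ls\lambda\mu\,\|f\|_{L^2}^4
  \]
  uniformly in $T$. Letting $T\to\infty$, Fatou's lemma yields
  \[
  \|u\|_{L^4(\R\times M)}\ls
  \lambda^{\frac12}\Big(\frac\mu\lambda\Big)^{\frac14}\|f\|_{L^2}.\qedhere
  \]
\end{proof}

\end{document}
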